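\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\dt}{\mathbb{D}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dih}{D_{\infty}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\to}{\longrightarrow}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Dihedral angles and the Fadell-Neuwirth short exact sequence of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gon\c{c}alves and Guaschi that, for $n\geq 3$ and $m\geq 1$, neither the homomorphism $P_{n+m}(\rp)\to P_n(\rp)$ of pure braid groups nor the fibration $F_{n+m}(\rp)\to F_n(\rp)$ of configuration spaces has a section. The angle that two of the first $n$ points subtend at an added point defines a homomorphism to the infinite dihedral group, in which three relations of $P_n(\rp)$ lead to a contradiction. The proof uses only elementary covering space theory, and requires no presentation of any braid group.
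\end{abstract}

\section{Introduction}\label{sec:intro}

Artin's braid groups~\cite{A1,A2} may be defined for any connected surface $M$ by means of configuration spaces~\cite{FoN}. The \emph{pure braid group} $P_n(M)$ is the fundamental group of
\begin{equation*}
F_n(M)=\{(x_1,\ldots,x_n)\in M^n \mid \text{$x_i\neq x_j$ whenever $i\neq j$}\}.
\end{equation*}
Let $p\colon F_{n+m}(M)\to F_n(M)$ be the projection onto the first $n$ coordinates. When $M$ has no boundary, $p$ is a fibration by a theorem of Fadell and Neuwirth~\cite{FaN}. For the real projective plane and $n\geq 2$, its homotopy sequence yields the short exact sequence~\cite{vB}:
\begin{equation}\label{eq:pbs}
1\to P_m(\rp\setminus\{x_1,\ldots,x_n\})\to P_{n+m}(\rp)\stackrel{p_{\ast}}{\to} P_n(\rp)\to 1. \tag{\textbf{PBS}}
\end{equation}

The analogous sequence for the plane splits, a fact that underlies Artin's solution of the word problem. For closed surfaces, the solution of the splitting problem was completed by Gon\c{c}alves and Guaschi; see~\cite{GG3} and the survey~\cite{GJP}. Chen~\cite{C} has since found an easier proof in the case of orientable surfaces of genus at least two, and Makri~\cite{Ma} has studied the corresponding question for the mixed braid groups of $\rp$.

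The problem for $\rp$ goes back to Van Buskirk~\cite{vB}. He proved that $p$ and $p_{\ast}$ have no section if $n=1$, and that they have one if $n=2$ and $m=1$: to two lines through the origin of $\R^3$, one adds their common perpendicular. The next cases were settled by means of coincidence theory.

\begin{thm}[\cite{GG1}]\label{th:small}
If $n\in\{2,3\}$ and $n+m\geq 4$, then neither $p\colon F_{n+m}(\rp)\to F_n(\rp)$ nor $p_{\ast}$ has a section.
\end{thm}

Our purpose is to give a simple proof of the general result, which is the main theorem of~\cite{GG2}.

\begin{thm}[\cite{GG2}]\label{th:main}
Let $n\geq 3$ and $m\geq 1$. Then the sequence~\eqref{eq:pbs} does not split, and the fibration $p\colon F_{n+m}(\rp)\to F_n(\rp)$ has no section.
\end{thm}

As noted in~\cite{GG2}, these results together cover all values of $n$ and $m$.

\begin{cor}
Let $M=\rp$ and $n,m\geq 1$. Each of $p$ and $p_{\ast}$ has a section precisely when $(n,m)=(2,1)$.\qed
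\end{cor}

The proof in~\cite{GG2} is the only earlier one of which we are aware. It derives a presentation of $P_n(\rp)$, constructs a quotient $P_{n+1}(\rp)/L$ in which the kernel of $p_{\ast}$ becomes $\Z^{n-1}\rtimes\Z$, and analyses the equations satisfied by the exponents of a hypothetical section. We owe the outline of our argument to that proof. There too one passes to a quotient, shows that the section makes the added string homotopically non-trivial for each generator $\rho_k$, and concludes with a commutation relation. What we add is a geometric construction of homomorphisms to the infinite dihedral group $\dih$, and the use of a half-turn of $\rp$ to control the added string. These remove the need for the presentation, for the determination of the quotient, and for the exponent equations.

There are three further sections. In Section~\ref{sec:rel}, we verify three known relations of $P_n(\rp)$ by explicit homotopies. In Section~\ref{sec:angle}, we construct the homomorphisms to $\dih$. Theorem~\ref{th:main} is deduced in Section~\ref{sec:proof}, without appeal to any of the results quoted above, and a final remark recovers the case $n=2$ of Theorem~\ref{th:small}. Throughout, loops are composed from left to right, and $[a,b]=aba^{-1}b^{-1}$.

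\section{Three relations in $P_n(\rp)$}\label{sec:rel}

In this section, we view $\rp$ as the closed unit disc $\dt\subset\mathbb{C}$ with opposite boundary points identified. Since $F_{n+m}(\rp)$ is path connected, the splitting of~\eqref{eq:pbs} does not depend on basepoints. We base $F_n(\rp)$ at $(z_1,\ldots,z_n)$, where $z_k=e^{\ii\pi k/n}$, and $F_{n+m}(\rp)$ at any point above it. Consider the following loops, parametrised by $t\in[0,1]$, and their classes in $P_n(\rp)$:
\begin{itemize}
\item $\rho_k$, in which the $k$th point follows the diameter $(1-2t)z_k$ while the other points stay fixed;
\item the \emph{half-turn} $h$, in which the $k$th point follows $e^{\ii\pi t}z_k$ for every $k$.
\end{itemize}

\begin{prop}\label{prop:rel}
Let $n\geq 2$. In $P_n(\rp)$:
\begin{enumerate}[(a)]
\item $h\rho_kh^{-1}=\rho_k^{-1}$ for all $1\leq k\leq n$;
\item $h=\rho_n\cdots\rho_1$;
\item if $n\geq 3$, then $[\rho_1,\rho_2]$ commutes with $\rho_3$.
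\end{enumerate}
\end{prop}

In terms of Van Buskirk's generators, (a) and~(b) may be found in~\cite{GG1}, where $h$ appears as $a^n$, and~(c) is a variant of relations in~\cite{vB}. We include direct proofs.

\begin{proof}
(a) Rotate the whole loop $\rho_k$ about the origin, through an angle increasing from $0$ to $\pi$. This is a free homotopy from $\rho_k$ to its reverse, during which the basepoint describes $h$.

(b) Along $\rho_n\cdots\rho_1$, the position of the $k$th point is $r_k(t)z_k$, where $r_k$ goes from $1$ to $-1$, and $r_1(t)\geq\cdots\geq r_n(t)$. Consider the linear homotopy, with fixed endpoints, from this loop to $h$. It places the $k$th point at $\zeta_kz_k$, where
\begin{equation*}
\zeta_k=(1-\tau)\,r_k(t)+\tau e^{\ii\pi t}.
\end{equation*}
We must check that there is no collision when $0<t,\tau<1$. The $\zeta_k$ then lie in the open disc and have the same positive imaginary part, so $0<\arg\zeta_1\leq\cdots\leq\arg\zeta_n<\pi$. Hence the arguments $\arg\zeta_k+\pi k/n$ of the points $\zeta_kz_k$ are strictly increasing and belong to $(0,2\pi)$. These are thus distinct points of the open disc.

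(c) Along $[\rho_1,\rho_2]$, each of the first two points crosses its diameter and later retraces it. Their motion is therefore a loop in $F_2(\dt)$. Shrink this loop by homotheties centred at the midpoint of the chord $[z_1,z_2]$. No collision occurs, since a homothety of ratio in $(0,1)$ embeds $\dt$ in its interior, and the other $n-2$ points lie on the boundary. The two basepoints slide along the chord, which is disjoint from the diameter $[-z_3,z_3]$, and for a small enough ratio the shrunken loop also avoids this diameter. So $[\rho_1,\rho_2]$ is represented by a based loop in which only the first two points move, and in which they avoid the path of the third point under $\rho_3$. The two motions may be performed independently, and so they commute.
\end{proof}

\section{Homomorphisms from $P_{n+m}(\rp)$ to $\dih$}\label{sec:angle}

Let $\dih$ be the group of maps $\theta\mapsto\epsilon\theta+c$ of $\R$, where $\epsilon=\pm1$ and $c\in\Z$. Such a map is a \emph{translation} if its \emph{sign} $\epsilon$ is $1$, and a \emph{reflection} otherwise. We call it \emph{even} or \emph{odd} according to its \emph{parity} $c\bmod 2$. Both sign and parity are homomorphisms. Reflections have order~$2$, non-trivial translations have infinite order, and:
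\begin{enumerate}
\item[(D1)] the commutator of two distinct reflections is a non-trivial translation;
\item[(D2)] a non-trivial translation commutes with no reflection.
\end{enumerate}

For a pure braid $\beta$, let $\lambda_k(\beta)\in\pi_1(\rp)=\Z_2$ denote the class of its $k$th string. We now view the points of $\rp$ as lines through the origin of $\R^3$. A unit vector carried continuously along the $k$th string then returns multiplied by $(-1)^{\lambda_k(\beta)}$.

\begin{prop}\label{prop:angle}
Let $i,j\in\{1,\ldots,n+m\}\setminus\{n+1\}$ be distinct. There is a homomorphism $\varphi_{i,j}\colon P_{n+m}(\rp)\to\dih$ such that, for every $\beta$, the element $\varphi_{i,j}(\beta)$ has sign $(-1)^{\lambda_{n+1}(\beta)}$ and parity $\lambda_i(\beta)+\lambda_j(\beta)$.
\end{prop}

\begin{proof}
We take the monodromy of the dihedral angle between the planes $x_{n+1}+x_i$ and $x_{n+1}+x_j$. For $x\in F_{n+m}(\rp)$ and $k\in\{i,j\}$, let $\overline{x}_k$ be the orthogonal projection of $x_k$ onto the plane $x_{n+1}^{\perp}$. It is a line, because $x_k\neq x_{n+1}$. For a unit vector $u$, let $R(u,\theta)$ be the rotation through $\pi\theta$ of the plane $u^{\perp}$, oriented by $u$. Then:
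\begin{equation}\label{eq:rot}
R(\epsilon u,\epsilon\theta+c)=(-1)^c\,R(u,\theta)\quad\text{for $\epsilon=\pm1$ and $c\in\Z$.}
\end{equation}
Let $E$ be the space of triples $(x,u,\theta)$, where $x\in F_{n+m}(\rp)$, $u$ is a unit vector of $x_{n+1}$, and $\theta\in\R$ satisfies $R(u,\theta)\,\overline{x}_i=\overline{x}_j$. Given $x$, the vector $u$ is determined up to sign, and then $\theta$ is determined up to an integer. Locally, both may be chosen to depend continuously on $x$. Thus $E\to F_{n+m}(\rp)$ is a covering, and the action
\begin{equation*}
(x,u,\theta)\longmapsto(x,\epsilon u,\epsilon\theta+c)
\end{equation*}
of $\dih$ is free and transitive on each fibre. Fix $e\in E$ above the basepoint. The lift $(x(t),u(t),\theta(t))$ of $\beta$ starting at $e$ ends at $\varphi_{i,j}(\beta)\cdot e$ for a unique $\varphi_{i,j}(\beta)\in\dih$, and this defines a homomorphism.

Write $\varphi_{i,j}(\beta)$ as $\theta\mapsto\epsilon\theta+c$. Since $u(1)=\epsilon u(0)$, we have $\epsilon=(-1)^{\lambda_{n+1}(\beta)}$. For $k\in\{i,j\}$, carry a unit vector along the $k$th string, project it onto $u(t)^{\perp}$ and normalise. This gives a continuous unit vector $v_k(t)\in\overline{x}_k(t)$ with $v_k(1)=(-1)^{\lambda_k(\beta)}v_k(0)$. Replacing $v_j$ by $-v_j$ if necessary, we have
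\begin{equation*}
R(u(t),\theta(t))\,v_i(t)=v_j(t)
\end{equation*}
for $t=0$, and hence for all $t$ by continuity. Comparing $t=1$ with $t=0$ and using~\eqref{eq:rot}, we obtain $(-1)^{c+\lambda_i(\beta)}=(-1)^{\lambda_j(\beta)}$, as required.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A section of $p$ induces one of $p_{\ast}$, so it suffices to show that~\eqref{eq:pbs} does not split. Suppose that $s$ is a homomorphism with $p_{\ast}\circ s=\operatorname{id}$. For distinct $i,j\leq n$, set
\begin{equation*}
\psi_{i,j}=\varphi_{i,j}\circ s\colon P_n(\rp)\to\dih.
\end{equation*}
By Proposition~\ref{prop:angle}, the sign of $\psi_{i,j}(\beta)$ does not depend on $i$ and $j$; we denote it by $\epsilon(\beta)$. Further, $\lambda_k\circ s=\lambda_k$ for $k\leq n$, so:
\begin{equation}\label{eq:parity}
\text{$\psi_{i,j}(h)$ is even, and $\psi_{i,j}(\rho_k)$ is odd if and only if $k\in\{i,j\}$.}
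\end{equation}

\smallskip\noindent
\emph{Step 1: $\epsilon(h)=1$.} If not, Proposition~\ref{prop:rel}(b) provides an index $i$ with $\epsilon(\rho_i)=-1$. Take any $j\neq i$. Then $\psi_{i,j}(h)$ and $\psi_{i,j}(\rho_i)$ are reflections. They are distinct by~\eqref{eq:parity}, and they commute by Proposition~\ref{prop:rel}(a). This contradicts~(D1).

\smallskip\noindent
\emph{Step 2: $\epsilon(\rho_i)=-1$ for all $i$.} Suppose that $\epsilon(\rho_i)=1$, and take any $j\neq i$. Then $\psi_{i,j}(h)$ and $\psi_{i,j}(\rho_i)$ are translations, so they commute. By Proposition~\ref{prop:rel}(a), the translation $\psi_{i,j}(\rho_i)$ is its own inverse, and so is trivial. But it is odd by~\eqref{eq:parity}.

\smallskip\noindent
\emph{Step 3: the contradiction.} By Step~2, $\psi_{1,3}$ sends $\rho_1$, $\rho_2$ and $\rho_3$ to reflections, and the first two of these are distinct by~\eqref{eq:parity}. Hence $\psi_{1,3}([\rho_1,\rho_2])$ is a non-trivial translation by~(D1). By Proposition~\ref{prop:rel}(c), it commutes with the reflection $\psi_{1,3}(\rho_3)$. This contradicts~(D2).
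\end{proof}

\begin{rem}
Steps~1 and~2 require only that $n\geq 2$, and they also yield the remaining case $n=2$, $m\geq 2$ of Theorem~\ref{th:small}. Since the added strings play symmetric r\^oles, Step~2 shows that a section $s$ would satisfy $\lambda_3(s(\rho_k))=\lambda_4(s(\rho_k))=1$ for $k=1,2$. So $\varphi_{1,4}\circ s$ would send $\rho_1$ to an even reflection, $\rho_2$ to an odd reflection, and $h=\rho_2\rho_1$ to a non-trivial translation. By Proposition~\ref{prop:rel}(a), this translation would commute with the image of $\rho_1$, contrary to~(D2).
\end{rem}

\end{document}
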